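\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}

\title[Hydrodynamic limits beyond the first singularity]{The hydrodynamic limits of the kinetic Cucker-Smale model beyond the first singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q70, 35B25, 35Q83}
\keywords{hydrodynamic limit, kinetic Cucker-Smale model, local alignment, pressureless Euler system, sticky particles, dissipative solution}

\begin{document}

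\begin{abstract}
We study the kinetic Cucker-Smale model with strong local alignment. Its hydrodynamic limit is known to be the pressureless Euler system with nonlocal alignment for as long as that system has a smooth solution. We determine what happens afterwards. In one space dimension, we characterize all limits of weak solutions, for all times and all compactly supported data. They are exactly the measures that satisfy the kinetic Cucker-Smale equation as an inequality against test functions convex in the velocity. In particular, the sticky entropy solution is a hydrodynamic limit globally in time, but after any blow-up there is a continuum of other limits. The main difficulty is that the evolution of two interacting streams is unstable at high frequencies. We overcome it by solving each collision sideways, as a parabolic problem in the mass variable. In higher dimensions, for a constant communication weight, we show that even smooth solutions with data well prepared to any order can converge to the collisionless flow.
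\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the strong local alignment limit of the kinetic Cucker-Smale model at times when the macroscopic equations no longer have a smooth solution. The flocking model of Cucker and Smale \cite{CS} has a kinetic counterpart \cite{HL}, to which Karper, Mellet and Trivisa \cite{KMT1,KMT2} added a local alignment force. This force is the zero-range limit of the normalized interaction of Motsch and Tadmor \cite{MT}. When its strength is $1/\eps$, the model on $\Omega\times\R^d$, with $\Omega=\R^d$ or $\T^d$, reads
\begin{equation}\label{kin}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot(L[f]f)+\frac1\eps\nabla_v\cdot((u-v)f)=0,\\
&L[f]=\psi*j-v\,\psi*\rho,\qquad \rho=\int f\,dv,\qquad j=\rho u=\int vf\,dv .
\end{aligned}
\end{equation}
The weight $\psi$ is bounded, Lipschitz, even and nonnegative. As $\eps\to0$, one expects a mono-kinetic limit $\delta_{v=u}\otimes\rho$ governed by
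\begin{equation}\label{euler}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad
\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=\rho\,\psi*(\rho u)-\rho u\,\psi*\rho .
\end{equation}

Figalli and Kang \cite{FK} proved this for well-prepared data, on any time interval where \eqref{euler} has a smooth solution. The case without nonlocal alignment goes back to Kang and Vasseur \cite{KV}. Related limits with singular potentials, general averaging rules and nonlinear alignment are treated in \cite{CCJ,Sh,BT}, and the underlying weak-strong stability was recently extended to measure-valued solutions in \cite{GRSW}. These results need a Lipschitz limit velocity. However, smooth solutions blow up. In one dimension they do so exactly when $u_0'+\psi*\rho_0$ takes a negative value \cite{CCTT}.

In one dimension there is a natural candidate for the limit after the blow-up. Leslie and Tan \cite{LT}, extending the theory of Brenier and Grenier \cite{BG}, constructed a unique global entropy solution of \eqref{euler}, in which colliding particles stick together. For a granular gas, whose collision rate is proportional to the density, Jabin and Rey \cite{JR} did obtain sticky particles as the global hydrodynamic limit. At the other extreme one can let trajectories cross freely, which leads to a system with a Reynolds stress \cite{CCT}. To our knowledge, it was not known whether \eqref{kin} selects the sticky solution, or even whether it can reach it.

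Our main goal is to identify the set of all limits of \eqref{kin} on the line. Local alignment decreases every convex function of $v$. Hence any limit satisfies
\begin{equation}\label{formal}
\pa_tf+v\pa_xf+\pa_v(L[f]f)=-\pa_v^2m\qquad\text{for some measure }m\ge0 .
\end{equation}
We prove that \emph{there is no other restriction}: every solution of \eqref{formal} is a limit of exact solutions of \eqref{kin} (Theorem \ref{main}). This gives a derivation of the entropy solution of \eqref{euler} from \eqref{kin} for all times and all compactly supported data. It also shows that the limit is unique up to the blow-up time and never beyond it. In dimension $d\ge2$, for constant $\psi$, we show that mono-kineticity fails after trajectories cross, under the hypotheses of \cite{FK} and for smooth solutions (Theorem \ref{multi}).

It is easy to make the local alignment ineffective, since slabs much thinner than $\eps$ pass through each other almost unchanged. The difficulty is to make it produce a \emph{prescribed} dissipation. A slab $X(t,s)$, with mass label $s$, crossing a dilute stream obeys to leading order
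\[
\eps\,\pa_t^2X=-c\,\pa_sX,\qquad c>0 .
\]
Modes of frequency $k$ grow at a rate of order $\sqrt{|k|/\eps}$, so an approximate solution cannot be corrected by a stability estimate. Our key observation is that this is a heat equation when the label is regarded as the time variable. The same is true for the full system of two crossing streams, which becomes a pair of parabolic equations running in two different directions. We can therefore prescribe the velocities both \emph{before and after} a collision, and solve for the shapes of the slabs. Between collisions, velocity gradients across a slab of total size $O(\eps)$ turn one shape into the next, so that each slab can be used any number of times.

Two other ingredients have precedents. The non-uniqueness allowed by convex entropy inequalities in pressureless gases was observed by Bouchut \cite{Bo}. Bianchini and Daneri \cite{BD} introduced dissipative solutions of the pressureless system through conditional expectations, and showed that they form the closure of finite sticky particle systems. Our Lemma \ref{lem-tree} is a version of their approximation with nonlocal alignment, and the Appendix uses, as they do, that generic trajectories miss each other when $d\ge2$.

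The paper is organized as follows. Section 2 introduces the kinetic, limiting and particle descriptions. Section 3 states the results and collects some preliminaries. Section 4 analyzes a single collision, and Section 5 proves the main theorem and its corollary. The multi-dimensional result is proved in the Appendix.

\section{Three descriptions of a flock}

\subsection{Weak solutions to \eqref{kin}}
Fix $T<\infty$. A \emph{family} $f=(f_t)_{0\le t\le T}$ is a Borel family of probability measures on $\Omega\times\R^d$ supported in a fixed compact set. Its velocity $u_t$ is the density of $j_t$ with respect to $\rho_t$. A \emph{weak solution} to \eqref{kin} is a narrowly continuous family that solves \eqref{kin} in the sense of distributions. This includes the compactly supported solutions of \cite{KMT1}, as well as flows with finitely many streams. Since $|v|^2$ is an admissible test function, the energy inequality used in \cite{FK} holds with equality.

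We write $f^n\to f$ if the supports lie in a common compact set, $f_0^n\rightharpoonup f_0$, and $f^n_t\,dt\rightharpoonup f_t\,dt$. A family $f$ is a \emph{hydrodynamic limit} if $f^{\eps_n}\to f$ for some weak solutions $f^{\eps_n}$ to \eqref{kin} with $\eps_n\to0$. Families with the same $f_0$ that agree for a.e.\ $t$ are identified.

\subsection{Dissipative solutions}
The precise form of \eqref{formal}, in any dimension, is the following.

\begin{definition}
A family $f$ is a \emph{dissipative solution} with datum $f_0$ if
\begin{equation}\label{diss}
\int_0^T\!\!\int\big(\pa_t\varphi+v\cdot\nabla_x\varphi+L[f]\cdot\nabla_v\varphi\big)\,df_t\,dt+\int\varphi(0,\cdot)\,df_0\ge0
\end{equation}
for every $C^1$ function $\varphi(t,x,v)$ that is convex in $v$ and vanishes at $t=T$.
\end{definition}

Equality for all $\varphi$ characterizes the \emph{collisionless solution}, that is, the unique solution of \eqref{kin} without its last term \cite{HL}. By Jensen's inequality, \eqref{diss} also allows one to replace $v$ by $u+\theta(v-u)$, $0\le\theta\le1$, at any given time. In particular the sticky particle Cucker-Smale dynamics is a dissipative solution.

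Testing with functions affine in $v$ gives the balance laws of mass and momentum. Hence $\rho_t$ and $j_t$ have representatives that are Lipschitz in time in the dual of $W^{1,\infty}$. It follows that $\psi*\rho$ and $\psi*j$ are Lipschitz in $(t,x)$, with constants depending only on $\psi$ and on the size of the support.

\subsection{Particle networks on the line}
Let $\Omega=\R$. As in \cite{LT}, we use a variable that the nonlocal force leaves unchanged. Set
\[
\Psi(x)=\int_0^x\psi,\qquad B=-\Psi*\rho,\qquad \om=v-B(t,x).
\]
Then $B\in C^1$, $\pa_xB=-\psi*\rho$ and $(\pa_t+v\pa_x)B=L[f]$. If $g_t$ is the image of $f_t$ in the variables $(x,\om)$, then \eqref{diss} becomes
\begin{equation}\label{dissg}
\int_0^T\!\!\int\big(\pa_t\phi+(\om+B)\pa_x\phi\big)\,dg_t\,dt+\int\phi(0,\cdot)\,dg_0\ge0\qquad\text{for $\phi$ convex in $\om$},
\end{equation}
and the characteristics of \eqref{kin} become
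\begin{equation}\label{char}
\dot X=\om+B(t,X),\qquad \eps\dot\om=u-v .
\end{equation}
We compare families by
\[
\mathsf d(g,g')=W_1(g_0,g_0')+\int_0^TW_1(g_t,g'_t)\,dt,
\]
where $W_1$ is the Wasserstein distance. Since $\Psi$ is Lipschitz, convergence of the $g$'s for $\mathsf d$ implies that of the $f$'s.

A \emph{particle system} consists of finitely many masses $m_i>0$, of total mass one, with piecewise constant $\om_i(t)$ and
\begin{equation}\label{part}
\dot X_i=\om_i-\sum_jm_j\Psi(X_i-X_j).
\end{equation}
We identify it with its empirical measure. Note that
\begin{equation}\label{gap}
\frac d{dt}(X_i-X_j)=\om_i-\om_j+\lambda_{ij}(t)(X_i-X_j),\qquad|\lambda_{ij}|\le\|\psi\|_\infty .
\end{equation}
Thus two particles meet at most once while $\om_i-\om_j$ keeps a strict sign, and they do so transversally. We need two kinds of particle systems. Below, $\eta_0$ is the universal constant of Lemma \ref{lem-coll}.

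\begin{definition}
A \emph{tree} is a particle system with rational masses whose $\om_i$ jump only at times $0<\tau_1<\dots<\tau_M<T$, as follows. At time $\tau_e$, two disjoint groups of particles $A_e$ and $A_e'$ are at the same point. Just before, $\om$ is constant on each group, and is larger on $A_e$ by an amount $d_e>0$. At $\tau_e$ both groups take their mass-weighted mean value of $\om$, and the other particles are unaffected.

A \emph{network} is a system of $N$ particles of mass $1/N$ that meet only at finitely many times $0<t_1<\dots<t_K<T$, one pair at a time. If $i$ and $j$ meet at $t_k$, with $w_k=\om_i-\om_j>0$ just before, then $\om_i$ decreases and $\om_j$ increases by $\eta_kw_k$, where $0<\eta_k\le\eta_0$. Equal values $\om_i=\om_j$ at a meeting are not allowed, and there are no other jumps.
\end{definition}

In a network, particles pass through each other and lose a small fraction of their relative velocity.

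\section{Main results and preliminaries}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\Omega=\R$. A family $f$ is a hydrodynamic limit of \eqref{kin} if and only if it is a dissipative solution.

More precisely, for every dissipative solution $f$ there are weak solutions $f^\eps$ to \eqref{kin}, defined for all small $\eps$ and supported in a common compact set, such that
\[
W_1(f_0^\eps,f_0)+\int_0^TW_1(f_t^\eps,f_t)\,dt\to0\qquad\text{as }\eps\to0 .
\]
Each $f^\eps$ has mono-kinetic initial datum, bounded density $\rho^\eps$, and at most two velocities at each point.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega=\R$ and $f_0=\delta_{v=u_0}\otimes\rho_0$, where $\rho_0$ is a compactly supported probability measure and $u_0$ is bounded.
\begin{enumerate}
\item[(i)] If $\psi$ is nonincreasing on $(0,\infty)$, the entropy solution $(\rho,u)$ of \eqref{euler} constructed in \cite{LT} defines a hydrodynamic limit $\delta_{v=u}\otimes\rho$ on $[0,T]$, for every $T$.
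\item[(ii)] Let $\rho_0$ be a density, positive in the interior of a compact interval $\mathcal I$ and zero outside, and let $u_0\in C^1(\mathcal I)$. Let $T_*\in(0,\infty]$ be the first time at which the Jacobian of the collisionless flow vanishes somewhere in $\mathcal I$. If $T\le T_*$, the classical solution of \eqref{euler} is the only hydrodynamic limit with datum $f_0$. If $T>T_*$, there is a continuum of hydrodynamic limits with datum $f_0$.
\end{enumerate}
\end{corollary}

The next theorem shows that the loss of mono-kineticity also occurs for smooth solutions and very well prepared data.

\begin{theorem}\label{multi}
Let $\Omega=\T^d$ with $d\ge2$, and let $\psi\equiv\psi_0$ be constant. Let $\rho_0>0$ be a $C^1$ probability density, $u_0\in C^1(\T^d;\R^d)$, and $k\ge1$. For small $\eps$ there are $C^\infty$ solutions $f^\eps$ to \eqref{kin} on $[0,T]$ such that
\begin{equation}\label{prep}
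\Big|\iint|v|^2f_0^\eps-\int\rho_0|u_0|^2\Big|+\|\rho_0^\eps-\rho_0\|_{L^1}+\|u_0^\eps-u_0\|_{L^\infty(\rho_0^\eps)}=O(\eps^k),
\end{equation}
and $f^\eps$ converges to the collisionless solution with datum $\delta_{v=u_0}\otimes\rho_0$.

Set $\vartheta(t)=\int_0^te^{-\psi_0r}dr$. If $\det(I+\vartheta(t)\nabla u_0)$ takes a negative value for some $t<T$, this limit fails to be mono-kinetic on an interval of times.
\end{theorem}

\begin{remark}
For $k=1$, \eqref{prep} is the well-preparedness condition $(\mathcal A1)$--$(\mathcal A3)$ of \cite{FK}.

In Theorem \ref{main}, if $f_0=\delta_{v=u_0}\otimes\rho_0$ with $u_0$ continuous, then $\int|v-u_0|^2df_0^\eps+W_2^2(\rho_0^\eps,\rho_0)\to0$. These are the quantities propagated by the relative entropy method. However, $\rho_0^\eps$ does not converge in $L^1$, and the solutions $f^\eps$ are singular in $v$.

We do not characterize the limits of solutions with $f^\eps\in L^\infty$, or those with data independent of $\eps$. For $d\ge2$ we prove that every limit is dissipative, but not the converse.
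\end{remark}

\subsection{Compactness and weak-strong uniqueness}
The following facts hold in every dimension.

\begin{proposition}\label{prop-comp}
Weak solutions to \eqref{kin} are dissipative solutions. A sequence of dissipative solutions supported in a common compact set has a subsequence converging to a dissipative solution.
\end{proposition}
\begin{proof}
If $\varphi$ is convex in $v$, then
\[
\int(u-v)\cdot\nabla_v\varphi\,df_t=\int(u-v)\cdot\big(\nabla_v\varphi(t,x,v)-\nabla_v\varphi(t,x,u)\big)\,df_t\le0,
\]
which gives \eqref{diss}. Along a weakly convergent subsequence, $\psi*\rho^n$ and $\psi*j^n$ are equi-Lipschitz. So $L[f^n]\to L[f]$ locally uniformly, and \eqref{diss} passes to the limit.
\end{proof}

\begin{proposition}\label{prop-ws}
Let $\bar u\in C^1([0,T]\times\Omega)$ have bounded spatial gradient. Let $\bar\rho$ be transported by its flow, and set $\bar f=\delta_{v=\bar u}\otimes\bar\rho$. If $\pa_t\bar u+\bar u\cdot\nabla\bar u=L[\bar f](t,x,\bar u)$, then $\bar f$ is the only dissipative solution with datum $\bar f_0$.
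\end{proposition}
\begin{proof}
This is the argument of \cite{FK}. Let $f$ be another one, and $H(t)=\int|v-\bar u|^2df_t$. On the support of $f$,
\[
|L[f](t,x,v)-L[\bar f](t,x,\bar u)|\le C\big(|v-\bar u|+H^{1/2}+W_1(\rho_t,\bar\rho_t)\big).
\]
Testing \eqref{diss} with $\chi(t)|v-\bar u|^2$, $\chi\ge0$, gives $H(t)\le C\int_0^t(H+W_1^2(\rho,\bar\rho))$ for a.e.\ $t$. Testing the continuity equation with Lipschitz functions transported by $\bar u$ gives $W_1(\rho_t,\bar\rho_t)\le C\int_0^tH^{1/2}$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Two standard tools}
We use the \emph{superposition principle} \cite[Theorem 2.6]{Fi}, \cite[Theorem 2.5]{Tr}. It states that a narrowly continuous probability solution of a Fokker-Planck equation, with bounded Borel drift and bounded Borel nonnegative diffusion matrix, is the family of time marginals of a continuous solution to the associated martingale problem.

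We also use the \emph{Kakutani-Fan-Glicksberg theorem} \cite{Gl}. It states that a set-valued map from a nonempty compact convex subset of a Banach space to itself, with nonempty convex values and closed graph, has a fixed point.

\section{Collision lemma}

\subsection{The equations of a collision}
Let a slab overtake another slab of the same mass. Label their particles by $a\in[0,1]$ and $b\in[0,1]$ respectively, uniformly in mass, starting from the edges that touch first. For $(a,b)\in S=(0,1)^2$, let $t(a,b)$ be the time at which $a$ meets $b$. Let $\om^+$ and $\om^-$ be their values of $\om$ at that time, and $w=\om^+-\om^-$. Let $P$ and $Q$ be the widths of the two slabs per unit label at the meeting point. Subscripts $a,b$ denote derivatives.

We have $t_a=P/w$ and $t_b=Q/w$, and the densities are proportional to $1/P$ and $1/Q$. Hence \eqref{char} and its derivative in the label give
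\begin{equation}\label{coll}
\begin{gathered}
\om^+_b=-\frac1\eps\frac{PQ}{P+Q}=-\om^-_a,\\
wP_b=-Q\om_a^++P\om_b^++\lambda PQ,\qquad wQ_a=P\om_b^--Q\om_a^-+\lambda PQ,
\end{gathered}
\end{equation}
where $\lambda=\pa_xB$ at the meeting point. This derivation is only a guide. The converse, which is what we need, is proved in Section \ref{sec-real}.

Given constants $\om_0^\pm$ with $w_0=\om_0^+-\om_0^->0$, and $\eta>0$, we set
\begin{equation}\label{scale}
(P,Q)=2\eps\eta w_0\,(p,q),\quad \om^+=\om_0^+-\eta w_0U,\quad\om^-=\om_0^-+\eta w_0V,\quad\mu=2\eps\lambda .
\end{equation}
With $h=h(p,q)=\frac{2pq}{p+q}$ and $J=w/w_0=1-\eta(U+V)$, the system \eqref{coll} becomes
\begin{equation}\label{coll2}
U_b=V_a=h,\qquad Jp_b=\eta(qU_a-ph+\mu pq),\qquad Jq_a=\eta(pV_b-qh+\mu pq).
\end{equation}
The \emph{data} are functions $\alpha,\beta,\mu$ of norm at most $\eta$ in $H^1(S)\cap L^\infty(S)$. We prescribe the velocity profiles on all four sides, and the total exchange of momentum:
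\begin{equation}\label{bc}
U_a=\alpha\ \text{ for }b=0,1,\qquad V_b=\beta\ \text{ for }a=0,1,\qquad\int_Sh=1 .
\end{equation}
We normalize $U(\cdot,0)$ and $V(0,\cdot)$ to have mean zero.

\subsection{A fixed point formulation}
Write $\|\cdot\|_2$ for the norm of $L^2(S)$. Let $\mathcal K_\eta$ be the set of pairs $(p,q)\in H^1(S)^2$ with values in $[\frac34,\frac54]$ such that
\begin{equation}\label{K}
\|p_a\|_2,\ \|q_b\|_2\le\eta^{1/2},\qquad \sup_a\|p_b(a,\cdot)\|_{L^2},\ \sup_b\|q_a(\cdot,b)\|_{L^2}\le\eta^{3/4}.
\end{equation}
Comparing averages over $b$-intervals of length $r\le1$, we see that \eqref{K} implies
\begin{equation}\label{osc}
|p(a,b)-p(a',b')|\le3\eta^{1/2}r^{1/2}\qquad\text{if }|a-a'|\le r^2,\ |b-b'|\le r,
\end{equation}
and symmetrically for $q$. Thus $\mathcal K_\eta$ is convex and compact in $C(\bar S)^2$.

Given $(p,q)\in\mathcal K_\eta$ and the data, let $U(\cdot,0)$ and $V(0,\cdot)$ be the primitives of $\alpha(\cdot,0)$ and $\beta(0,\cdot)$ with mean zero. Define $U,V$ on $S$ by $U_b=V_a=h(p,q)$, and then define $J$. Let $\Phi(p,q;\alpha,\beta,\mu)$ be the set of all $(\hat p,\hat q)\in\mathcal K_\eta$ with the following three properties.
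\begin{itemize}
\item Both $\hat p$ and $\hat q$ have average $c=1+\int_S\big(\frac{p+q}2-h\big)$.
\item The function
\begin{equation}\label{y}
y=\frac{J}{\eta q}\,\hat p_b+\frac{ph}q-\mu p-\alpha
\end{equation}
satisfies
\begin{equation}\label{yb}
y_b=h_p\,\hat p_a+h_q\,q_a-\alpha_b,\qquad y=0\ \text{ for }b=0,1 .
\end{equation}
\item The same holds after exchanging $(a,p,\hat p,\alpha)$ with $(b,q,\hat q,\beta)$.
\end{itemize}
Here $h$ and its partial derivatives $h_p,h_q$ are evaluated at $(p,q)$.

\begin{lemma}\label{lem-coll}
There is a universal $\eta_0\in(0,\frac16)$ such that the following hold for $0<\eta\le\eta_0$.
\begin{enumerate}
\item[(i)] The set $\Phi(p,q;\alpha,\beta,\mu)$ is nonempty and convex.
\item[(ii)] The graph of $\Phi$ is closed under uniform convergence in $\mathcal K_\eta$ and weak $H^1$ convergence of the data.
\item[(iii)] If $(p,q)\in\Phi(p,q;\alpha,\beta,\mu)$, then \eqref{coll2} and \eqref{bc} hold.
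\end{enumerate}
\end{lemma}
\begin{proof}
(i) Convexity is clear, since the conditions are affine in $(\hat p,\hat q)$. We construct $\hat p$; the construction of $\hat q$ is symmetric. Set
\[
m=h_p,\qquad n=\frac qJ,\qquad F=\frac{ph}q-\mu p-\alpha,\qquad G=h_qq_a-\alpha_b .
\]
Since $|U|,|V|\le\frac32$, we have $\frac12\le J\le\frac32$. From \eqref{K} we obtain, with universal constants,
\[
\tfrac14\le m,n\le3,\qquad\|n_a\|_2+\|F_a\|_2+\|F\|_\infty\le C,\qquad\|G\|_2\le2\eta^{3/4}.
\]
The conditions \eqref{y} and \eqref{yb} read
\begin{equation}\label{grad}
\hat p_b=\eta n(y-F),\qquad m\hat p_a=y_b-G,\qquad y|_{b=0,1}=0 .
\end{equation}

Assume first that $m,n,F,G$ are smooth. We solve the linear parabolic problem
\begin{equation}\label{heat}
\eta\,\pa_a\big(n(y-F)\big)=\pa_b\Big(\frac{y_b-G}m\Big),\qquad y|_{b=0,1}=0,\quad y|_{a=0}=0 .
\end{equation}
This equation is the compatibility condition for \eqref{grad}, which therefore determines $\hat p$ up to a constant. Multiplying \eqref{heat} by $y$ and integrating in $b$ gives
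\[
\frac\eta2\frac d{da}\int ny^2+\int\frac{y_b^2}m=\int\frac{Gy_b}m+\eta\int(nF)_a\,y-\frac\eta2\int n_ay^2 .
\]
Let $\mathcal E^2=\eta\sup_a\|y(a,\cdot)\|_{L^2}^2+\|y_b\|_2^2$. Since $\|y(a,\cdot)\|_{L^\infty}\le\|y_b(a,\cdot)\|_{L^2}$,
\[
\eta\int_S|n_a|y^2\le\eta\,\|n_a\|_2\,\sup_a\|y(a,\cdot)\|_{L^2}\,\|y_b\|_2\le C\eta^{1/2}\mathcal E^2 .
\]
Hence $\mathcal E^2\le C(\|G\|_2+\eta)\mathcal E+C\eta^{1/2}\mathcal E^2$, and so $\mathcal E\le C\eta^{3/4}$ for small $\eta$. By \eqref{grad},
\[
\|\hat p_a\|_2\le C\eta^{3/4},\qquad\sup_a\|\hat p_b(a,\cdot)\|_{L^2}\le C\eta .
\]
For general coefficients, we approximate them in $L^2$ by smooth ones obeying bounds of the same form, and pass to the weak limit in \eqref{grad}.

For small $\eta$, the last estimates imply the bounds \eqref{K} for $\hat p$. We choose the additive constant so that $\hat p$ has average $c$. Since $\frac{p+q}2-h=\frac{(p-q)^2}{2(p+q)}\in[0,\frac1{12}]$, \eqref{osc} shows that $\hat p$ takes values in $[\frac34,\frac54]$ when $\eta$ is small.

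(ii) Uniform convergence in $\mathcal K_\eta$ implies weak $H^1$ convergence, and $J$ converges uniformly. Each derivative in \eqref{y} and \eqref{yb} is multiplied by a uniformly convergent factor. So $y$ and $y_b$ converge weakly in $L^2(S)$, and the conditions pass to the limit.

(iii) If $\hat p=p$, then \eqref{yb} says that $(y+\alpha)_b=\pa_a[h(p,q)]$. Integrating from $b=0$ gives $y+\alpha=U_a$. Now \eqref{y} is the equation for $p$ in \eqref{coll2}, and $y|_{b=1}=0$ is the remaining boundary condition for $U$. The same argument applies to $q$. Finally, $\int_S\frac{p+q}2=c$ means that $\int_Sh=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Hydrodynamic limits are dissipative solutions by Proposition \ref{prop-comp}. For the converse, we approximate dissipative solutions by trees, trees by networks, and networks by exact solutions to \eqref{kin}.

\subsection{From dissipative solutions to trees}

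\begin{lemma}\label{lem-tree}
Every dissipative solution is a limit for $\mathsf d$ of trees supported in a common compact set.
\end{lemma}
\begin{proof}
\emph{Step 1: Regularization.} For $t<0$, set $B(t,\cdot)=B(0,\cdot)$, and let $g_t$ be the image of $g_0$ under the flow of $\dot x=\om+B$, $\dot\om=0$. By \eqref{dissg}, the distribution $D=\pa_tg+\pa_x((\om+B)g)$ on $(-1,T)\times\R^2$ is nonpositive on test functions convex in $\om$.

Let the superscript $\delta$ denote convolution with a nonnegative mollifier supported in $(0,\delta)\times(-\delta,\delta)^2$. For $0\le t\le T$, we have $\int\chi(\om)D^\delta(t,x,\om)\,d\om\le0$ for all convex $\chi$, with equality for affine $\chi$. Therefore
\[
m(t,x,\om)=-\int(\om-\om')_+D^\delta(t,x,\om')\,d\om'
\]
is nonnegative, bounded, supported in a box independent of $\delta$, and $D^\delta=-\pa_\om^2m$. Moreover $((\om+B)g)^\delta=(\om+B)g^\delta+r$ with $|r|\le C\delta g^\delta$.

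Let $g^*$ solve $\pa_tg^*+\pa_x((\om+B)g^*)=0$, starting from the uniform probability density on a box so large that $g^*$ is bounded below on the support of $m$. Then $\tilde g=(1-\delta)g^\delta+\delta g^*$ satisfies
\[
\pa_t\tilde g+\pa_x\big((\om+B+\tilde r)\tilde g\big)+\pa_\om^2(\kappa\tilde g)=0,\qquad|\tilde r|\le C\delta,\quad0\le\kappa\in L^\infty .
\]
Also $\mathsf d(\tilde g,g)\to0$ as $\delta\to0$.

After reversing time, this is a Fokker-Planck equation, whose coefficients may be cut off outside the support of $\tilde g$. The superposition principle gives a continuous process $(Y_t,Z_t)$ with laws $\tilde g_t$, bounded independently of $\delta$, such that
\[
\dot Y=Z+B(t,Y)+\tilde r,\qquad\E[Z_s\mid\mathcal F_t]=Z_t\quad(s\le t).
\]
Here $\mathcal F_t$ is generated by the process on $[t,T]$.

\emph{Step 2: Discretization.} Let $s_l=lT/n$. Let $\mathcal G_l\subset\mathcal F_{s_l}$ be the finite $\sigma$-field generated by the roundings of $(Y_{s_{l'}},Z_{s_{l'}})$, $l'\ge l$, to a grid of size $\delta$. Set $\om(t)=\E[Z_{s_l}\mid\mathcal G_l]$ for $s_l\le t<s_{l+1}$. Regard the atoms of $\mathcal G_0$ as particles, and solve \eqref{part} backward from $X(T)=\E[Y_T\mid\mathcal G_n]$.

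By the continuity of $Z$, we have $\E\int_0^T|\om-Z|\,dt\le C\delta$ for large $n$. Gronwall's lemma then gives $\sup_t\E|X-Y|\le C(\delta+\mathsf d(\tilde g,g))$. So this particle system tends to $g$ as $\delta\to0$.

The position $X(t)$ is $\mathcal G_l$-measurable for $t\ge s_l$, and $\E[\om(s_{l-1})\mid\mathcal G_l]=\om(s_l)$. Thus at time $s_l<T$, the atoms of $\mathcal G_{l-1}$ contained in one atom of $\mathcal G_l$ meet and take their mean value of $\om$. We write each such merger as a succession of binary ones.

The system is now determined, backward in time, by its final state, the masses, the times of the binary mergers, and the differences $d_e$. It depends continuously on these parameters for $\mathsf d$. An arbitrarily small perturbation makes the masses rational, the times distinct and the differences nonzero, and gives a tree.
\end{proof}

\subsection{From trees to networks}

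\begin{lemma}\label{lem-net}
Every tree is a limit for $\mathsf d$ of networks. Their supports lie within distance one of any box containing the support of the tree.
\end{lemma}
\begin{proof}
Split the particles of the tree into particles of mass $1/N$, and let $n_e,n_e'$ be the new cardinalities of $A_e,A_e'$. Fix disjoint open intervals $\mathcal J_e\ni\tau_e$ in $(0,T)$. In this proof, constants depend on the tree but not on $N$ or on the small parameter $D_0>0$. With $C_*$ large, set
\[
D_e=C_*\sqrt{D_{e-1}},\qquad\sigma_e=\sqrt{D_e},\qquad\kappa_e=\frac{d_e-\sigma_e}{n_e+n_e'} .
\]
Take any initial state within $D_0$ of that of the tree, and let it evolve by \eqref{part} with the following rule. Whenever $i\in A_e$ meets $j\in A_e'$ during $\mathcal J_e$, the amount $\kappa_e$ is transferred from $\om_i$ to $\om_j$. All other meetings are ignored for now.

\emph{Step 1: The system follows the tree.} We show by induction that each $(X_i,\om_i)$ is within $D_e$ of its value in the tree at the beginning of $\mathcal J_e$. For $e=1$ this follows from Gronwall's lemma. Assume it for some $e$. As long as each pair $(i,j)\in A_e\times A_e'$ has met at most once in $\mathcal J_e$,
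\begin{equation}\label{rel}
\om_i-\om_j\ge d_e-2D_e-(n_e+n_e')\kappa_e\ge\sigma_e/2 .
\end{equation}
By \eqref{gap}, no such pair can meet twice, so \eqref{rel} holds throughout $\mathcal J_e$.

In the tree, the distance between the two groups is comparable to $\tau_e-t$ for $t<\tau_e$. Until the first transfer, the deviation from the tree is at most $CD_e$. Hence there is no transfer before a time $\tau_e-CD_e$, at which $A_e$ lies to the left of $A_e'$ and within distance $C'D_e$ of it. By \eqref{gap} and \eqref{rel}, all pairs meet during a further time $CD_e/\sigma_e=C\sigma_e$.

After that, $\om_i$ has decreased by $n_e'\kappa_e$ on $A_e$ and increased by $n_e\kappa_e$ on $A_e'$. These amounts agree with the jumps in the tree up to $\sigma_e$. By Gronwall's lemma the deviation is at most $C\sigma_e\le D_{e+1}$ until the next interval, or until time $T$. This closes the induction, and shows that the distance $\mathsf d$ to the tree is at most $CD_{M+1}$.

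We fix $D_0$ small, and then $N$ so large that $2\kappa_e/\sigma_e<\eta_0$ for all $e$. By \eqref{rel}, each transfer is then a fraction less than $\eta_0$ of the relative velocity.

\emph{Step 2: Generic initial states.} Choose the $\om_i(0)$ so that none of their differences is an integer combination of the $\kappa_e$. Then $\om_i\ne\om_j$ at all times. Since there are finitely many jumps, all meetings are transversal and finite in number.

Call a time $t^*$ bad if two different pairs meet at $t^*$, or if $t^*\in\{0,T\}$ and some pair meets at $t^*$. Fix the sequence of transfers that occur before the first bad time $t^*$; there are finitely many possibilities. Solving backward, by transversality, the initial positions are locally a $C^1$ function of $(t^*,X(t^*))$. This point lies in a finite union of affine spaces of dimension $N-1$. So almost every vector of initial positions in $\R^N$ has no bad time, and we choose such a vector.

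Finitely many transversal meetings at distinct times are stable under small perturbations. We may therefore add a sufficiently small positive transfer at each ignored meeting without changing the sequence of meetings. The result is a network.
\end{proof}

\subsection{From networks to exact solutions}\label{sec-real}

\begin{lemma}\label{lem-real}
For every network and all small $\eps$, there is a weak solution to \eqref{kin} with mono-kinetic initial datum, bounded density and at most two velocities at each point, whose distance $\mathsf d$ to the network is $O(\sqrt\eps)$. Its support lies within distance $O(\sqrt\eps)$ of any box containing the support of the network.
\end{lemma}
\begin{proof}
Constants now depend on the network. We replace particle $i$ by a slab $(X_i(t,s),\om_i(t,s))$, $s\in[0,1]$, carrying the mass $ds/N$.

\emph{Step 1: The unknowns.} The meetings of a particle divide $[0,T]$ into intervals, which we call its \emph{flights}. Let $\bar\om_\ell$ be the value of $\om$ on flight $\ell$ in the network. Let $\mathcal Y=H^{1/2}(0,1)\cap L^\infty(0,1)$. The unknowns are:
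\begin{itemize}
\item a pair $(p,q)\in\mathcal K_{\eta_k}$ for each meeting $k$;
\item a function $\gamma_\ell$ with $\|\gamma_\ell\|_{\mathcal Y}\le\sqrt\eps$ for each flight $\ell$.
\end{itemize}
They form a convex set $\mathcal X$, which is compact for the uniform topology on the pairs and the $L^2$ topology on the $\gamma_\ell$. Let $\zeta_\ell$ be the primitive of $\gamma_\ell$ with mean zero.

Suppose that $i$ overtakes $j$ at meeting $k$. We use the labels $a=1-s$ on slab $i$ and $b=s$ on slab $j$. In \eqref{scale} we take $\eta=\eta_k$, and we let $\om_0^\pm$ be the incoming values in the network.

Fix a linear extension operator from two opposite sides of $S$, bounded from $H^{1/2}\times H^{1/2}$ to $H^1(S)$ and bounded for the supremum norm. Even periodic reflection followed by the Poisson kernel and a cutoff provides one. Let $\alpha$ be the extension of the functions $\gamma_\ell(1-a)/(\eta w_0)$, where $\ell$ is the incoming flight of $i$ on the side $b=0$ and its outgoing flight on the side $b=1$. Define $\beta$ in the same way from the functions $\gamma_\ell(b)/(\eta w_0)$ of slab $j$.

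For small $\eps$, the norms of $\alpha$ and $\beta$ are at most $\eta$. As in Section 4, the unknowns then determine $U,V$, and hence $P,Q,\om^\pm,w$.

\emph{Step 2: A trial motion.} Given a point of $\mathcal X$, we let $X_i(0,s)$ be the initial position of particle $i$ plus $\eps s$, and we solve
\begin{equation}\label{slab}
\pa_tX_i=\om_i+B(t,X_i),\qquad B(t,x)=-\frac1N\sum_i\int_0^1\Psi(x-X_i(t,s))\,ds,
\end{equation}
with $\om_i$ defined as follows. During flight $\ell$, $\om_i(t,s)=\bar\om_\ell+\zeta_\ell(s)$. Collision $k$ starts at the time $\hat t_k$ near $t_k$ at which $X_i(t,1)=X_j(t,0)$. Set
\begin{align*}
t^+(a,b)&=\hat t_k+\int_0^a\frac Pw(a',0)\,da'+\int_0^b\frac Qw(a,b')\,db',\\
t^-(a,b)&=\hat t_k+\int_0^b\frac Qw(0,b')\,db'+\int_0^a\frac Pw(a',b)\,da',
\end{align*}
and prescribe
\[
\om_i(t^+(a,b),1-a)=\om^+(a,b),\qquad\om_j(t^-(a,b),b)=\om^-(a,b).
\]
The particle $a$ begins its next flight at time $t^+(a,1)$, and the particle $b$ at time $t^-(1,b)$. At this stage $\om$ may jump at these times.

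Each collision lasts a time $O(\eps)$, and $|\zeta_\ell|\le\sqrt\eps$. By induction on $k$, using Gronwall's lemma and the transversality of the meetings, the motion is well defined for small $\eps$. It depends continuously on the unknowns, $|\hat t_k-t_k|\le C\sqrt\eps$, and each slab stays within $C\sqrt\eps$ of the position of its particle.

We also need regularity in the label. The functions $P,Q,w$ are bounded in $H^1(S)\cap L^\infty(S)$, and $w\ge w_0/2$. So $\sup_b|t^+_a|$ and $\sup_b|\om^+_a|$ are bounded in $L^2(0,1)$, and symmetrically for $t^-$ and $\om^-$. Each $\om_i(\cdot,s)$ has uniformly bounded variation in time. It follows that
\[
\int_0^T|\om_i(t,s)-\om_i(t,s')|\,dt\le\int_s^{s'}\Gamma\quad(s<s'),\qquad\|\Gamma\|_{L^2(0,1)}\le C .
\]
By \eqref{slab}, a bound of the same form holds for $\sup_t|X_i(t,s)-X_i(t,s')|$. Since $\pa_xB=-\psi*\rho$ is Lipschitz in $(t,x)$, the function
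\[
\lambda(a,b)=\pa_xB\big(t^+(a,b),X_i(t^+(a,b),1-a)\big)
\]
is bounded in $H^1(S)\cap L^\infty(S)$. So $\mu=2\eps\lambda$ is an admissible datum for small $\eps$.

Similarly, if label $s$ of slab $i$ is in flight $\ell$ during $[t'(s),t''(s)]$, then
\[
E_\ell(s)=\exp\int_{t'}^{t''}\pa_xB(t,X_i(t,s))\,dt,\qquad
I_\ell(s)=\int_{t'}^{t''}\exp\Big(\int_r^{t''}\pa_xB(t,X_i(t,s))\,dt\Big)dr
\]
are bounded in $H^1(0,1)$, and bounded below by a positive constant.

\emph{Step 3: The fixed point.} Let $R_\ell'(s)$ be the width with which the slab should begin flight $\ell$. This is $P(1-s,1)$ or $Q(1,s)$ for the preceding collision, according to the role of the slab, and it is $\eps$ for a first flight. Let $R''_\ell(s)$ be the width with which it should end the flight. This is $P(1-s,0)$ or $Q(0,s)$ for the next collision, and it is $\eps$ for a last flight. Define
\begin{equation}\label{gam}
\hat\gamma_\ell=\frac{R''_\ell-E_\ell R_\ell'}{I_\ell}.
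\end{equation}
By the trace theorem, and since $H^1(0,1)$ multiplies $\mathcal Y$, we have $\|\hat\gamma_\ell\|_{\mathcal Y}\le C\eps\le\sqrt\eps$.

Consider the set-valued map on $\mathcal X$ that replaces each $(p,q)$ by $\Phi(p,q;\alpha,\beta,\mu)$ and each $\gamma_\ell$ by $\hat\gamma_\ell$. Along a convergent sequence in $\mathcal X$, the data $\alpha,\beta,\mu$ converge weakly in $H^1$, and $\hat\gamma_\ell$ converges uniformly. By Lemma \ref{lem-coll}, the map has nonempty convex values and closed graph. Hence it has a fixed point, which we fix from now on. In each collision, \eqref{coll} and \eqref{bc} hold.

\emph{Step 4: The fixed point solves \eqref{kin}.} By \eqref{bc}, $\om^+(\cdot,1)$ has the same derivative as the profile of the outgoing flight. Its mean is $\om_0^+-\eta w_0$, which is the outgoing value in the network. The same holds for $\om^-(1,\cdot)$. Thus $\om_i$ is Lipschitz in time, and $B\in C^1$.

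Subtracting the last two equations in \eqref{coll} gives $w(P_b-Q_a)=Pw_b-Qw_a$, that is, $(P/w)_b=(Q/w)_a$. Hence $t^+=t^-$. This function $t(a,b)$ belongs to $C^1(\bar S)\cap H^2(S)$, with $t_a=P/w$ and $t_b=Q/w$. The equation for $P$ becomes
\begin{equation}\label{tab}
wt_{ab}=\om^-_bt_a-\om_a^+t_b+\lambda wt_at_b .
\end{equation}

We show by induction on time that the slabs have the intended widths. Initially $\pa_sX_i=\eps$. During flight $\ell$, the width $R=\pa_sX_i$ solves $\pa_tR=\gamma_\ell+\pa_xB\,R$ for a.e.\ $s$. If it starts from $R'_\ell$, then by \eqref{gam} it ends at $R_\ell''$. Moreover $R\exp(-\int\pa_xB\,dt)$ is monotone in time, so $R$ stays comparable to $\eps$.

Now consider a collision that both slabs enter with the intended widths. Set $x(a,b)=X_i(t(a,b),1-a)$, so that $x_b=(\om^++B)t_b$, where $B$ is evaluated at $(t,x)$. The defect
\[
\Delta=x_a-(\om^-+B)t_a=P-\pa_sX_i
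\]
vanishes for $b=0$. Using \eqref{tab} and $\lambda=\pa_xB(t,x)$, we compute
\[
\Delta_b=\om^+_at_b-\om_b^-t_a+wt_{ab}+\lambda(x_at_b-x_bt_a)=\lambda t_b\,\Delta .
\]
Hence $\Delta=0$. This means that $\pa_sX_i=P$ and $x_a=(\om^-+B)t_a$.

Next let $\tilde x(a,b)=X_j(t(a,b),b)$. By the choice of $\hat t_k$, $\tilde x(0,0)=x(0,0)$. On the side $a=0$,
\[
\tilde x_b=(\om^-+B(t,\tilde x))t_b+Q=(\om^++B(t,\tilde x))t_b,
\]
which is the equation satisfied by $x(0,\cdot)$. For fixed $b$, both $x$ and $\tilde x$ solve $x_a=(\om^-+B(t,x))t_a$. By uniqueness for these ordinary differential equations, $\tilde x=x$ on $S$. Differentiating in $b$ gives $\pa_sX_j=x_b-(\om^-+B)t_b=Q$. This completes the induction.

So each slab has width per unit label comparable to $\eps$, and never overlaps itself. Two slabs can overlap only near a meeting of the network. There $\om_i-\om_j>0$ for all labels, so by \eqref{gap} the particles $a$ and $b$ meet only once, namely at time $t(a,b)$. The overlap is therefore exactly the image of $\bar S$ under $(t,x)$.

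Define
\[
f^\eps_t=\frac1N\sum_i\big(X_i(t,\cdot),\pa_tX_i(t,\cdot)\big)_\#ds .
\]
Outside the overlaps, $u=v$ and $\pa_t\om_i=0$. In an overlap the two densities are $1/(NP)$ and $1/(NQ)$. For the faster slab, \eqref{coll} then gives
\[
u-v=-\frac{Pw}{P+Q}=\eps\frac{\om^+_b}{t_b}=\eps\,\pa_t\om_i,
\]
and for the slower slab $u-v=\frac{Qw}{P+Q}=\eps\,\pa_t\om_j$. Thus almost every trajectory solves \eqref{char}, and $f^\eps$ is a weak solution to \eqref{kin}. The slabs are initially disjoint, and the remaining assertions follow from Step 2.
\end{proof}

\subsection{Conclusion}
Let $f$ be a dissipative solution. By Lemmas \ref{lem-tree} and \ref{lem-net}, there are networks $g^n$, supported in a common box, with $\mathsf d(g^n,g)\to0$. By Lemma \ref{lem-real}, there is a decreasing sequence $\eps_n\to0$ such that, for every $\eps\le\eps_n$, some weak solution to \eqref{kin} lies within $1/n$ of $g^n$ and is supported within distance one of that box. We take this solution for $\eps_{n+1}<\eps\le\eps_n$. This proves Theorem \ref{main}. \qed

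\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{main}, we only need to discuss dissipative solutions.

(i) It is proved in \cite{LT} that $(\rho,u)$ solves \eqref{euler} in the sense of distributions. It is also proved there that $\rho$ and $\rho u$ are the weak limits of the density and momentum of sticky particle Cucker-Smale solutions, started from local averages of the data. By Proposition \ref{prop-comp}, a subsequence of these converges to a dissipative solution $f$ with datum $f_0$, density $\rho$ and momentum $\rho u$. Comparing the momentum balance of $f$ with \eqref{euler} gives $\pa_x\int|v-u|^2f\,dv=0$. Since the support is compact, $f$ is mono-kinetic.

(ii) Let $X(t,y)$ be the collisionless flow. It solves $\pa_tX=\om_0(y)+B(t,X)$, where $\om_0'=e_0:=u_0'+\psi*\rho_0$. Hence
\[
\pa_yX=e^{-\Lambda(t,y)}\Big(1+e_0(y)\int_0^te^{\Lambda(r,y)}dr\Big),\qquad\Lambda(t,y)=\int_0^t(\psi*\rho)(r,X(r,y))\,dr .
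\]
Let $T'<T_*$. Extend $e_0$ continuously so that it drops to zero in a small neighborhood of $\mathcal I$. Then $\pa_yX$ is bounded below by a positive constant on $[0,T']\times\R$. Proposition \ref{prop-ws} applies to $\bar u=\om_0\circ X^{-1}+B$, and gives uniqueness for $T\le T_*$.

Let $T>T_*$. We claim that the collisionless solution is not mono-kinetic at some time $\sigma<T$. Two different labels at the same point have different velocities, since otherwise they would solve the same differential equation. If $\pa_yX(T_*,\cdot)\equiv0$, all labels meet at time $T_*$, and we take $\sigma=T_*$. Otherwise, the formula above shows that $\pa_yX(\sigma,\cdot)$ takes both signs for $\sigma$ slightly larger than $T_*$. Then an interval of points has at least two regular preimages, which proves the claim.

For $\theta\in[0,1]$, follow the collisionless solution until time $\sigma$, replace $v$ by $u+\theta(v-u)$, and continue with the collisionless dynamics. These are dissipative solutions, and their kinetic energies just after $\sigma$ are all different. \qed

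\appendix
\section{Proof of Theorem \ref{multi}}

For constant $\psi$, we have $L[f]=\psi_0(\bar v-v)$, where $\bar v$ is the conserved total momentum. We fill the torus with exact solutions that collapse exponentially fast. They are built from rotation invariant distributions in phase space, in the spirit of Kurth's solutions of stellar dynamics \cite{Ku}.

\emph{Step 1: A collapsing solution.} For $\eps\psi_0<1$, set
\[
\gamma=\tfrac12(\psi_0+1/\eps),\qquad\varpi^2=\gamma/\eps-\gamma^2>0 .
\]
The projection of the uniform measure on the unit sphere of $\R^3$ is a radial density on the unit disc, whose first marginal is uniform on $(-1,1)$. Approximating it, we find a smooth radial probability density, compactly supported in the open disc, whose first marginal is within $\eps^k$ of the uniform one in $L^1$. Let $(z_1,z_2)$ have this law, and set
\[
\xi(t)=\frac\ell2e^{-\gamma t}(z_1\cos\varpi t+z_2\sin\varpi t),\qquad\ell=1/\lceil\eps^{-k-1}\rceil .
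\]
By rotation invariance, $\E[\dot\xi\mid\xi]=-\gamma\xi$. Therefore
\[
\ddot\xi=-2\gamma\dot\xi-\frac\gamma\eps\xi=-\psi_0\dot\xi+\frac1\eps\big(\E[\dot\xi\mid\xi]-\dot\xi\big).
\]
Let $\Xi\in\R^d$ have $d$ independent components with the law of $\xi$. If $\ddot c=\psi_0(\bar v-\dot c)$, the law of $(c+\Xi,\dot c+\dot\Xi)$ is a smooth solution of \eqref{kin} with the force $L=\psi_0(\bar v-v)$. It is supported inside the open cube of side $\ell e^{-\gamma t}$ centered at $c(t)$, and $|\dot\Xi|\le C\ell/\eps$.

\emph{Step 2: Superposition.} Divide $\T^d$ into cubes of side $\ell$, with centers $y_i$ and $\rho_0$-masses $m_i$. Choose velocities $v_i$ with $|v_i-u_0(y_i)|\le\ell$, and set $\bar v=\sum m_iv_i$. Let $f^\eps$ be the sum, with weights $m_i$, of the solutions of Step 1 with $c_i(0)=y_i$ and $\dot c_i(0)=v_i$. Then \eqref{prep} holds, and $f^\eps$ solves \eqref{kin} provided the cubes remain disjoint.

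For $i\ne j$ and $n\in\mathbb Z^d$,
\[
c_i-c_j+n=y_i-y_j+n+\vartheta(t)(v_i-v_j),\qquad|v_i-v_j|_\infty\le C_0|y_i-y_j+n|_\infty ,
\]
with $C_0$ independent of $\eps$. For $t\le t_0=1/(2C_0)$ and $\gamma\ge2C_0$, the centers are thus at distance at least $\ell(1-C_0t)\ge\ell e^{-\gamma t}$ in the maximum norm. So the open cubes are disjoint up to time $t_0$.

For later times, choose the $v_i$ independently and uniformly in their balls. If $|c_i-c_j+n|\le\ell^6$ at some time in $[t_0,T]$, then $v_i$ lies within $C\ell^6$ of the line $v_j+\R(y_i-y_j+n)$. This has probability at most $C\ell^{5(d-1)}$. There are $O(\ell^{-2d})$ relevant triples $(i,j,n)$, and $5(d-1)>2d$ because $d\ge2$. Hence, for small $\eps$, some choice of the $v_i$ keeps all centers at distance more than $\ell^6$ on $[t_0,T]$. This exceeds the diameter $\sqrt d\,\ell e^{-\gamma t_0}$ of the cubes, so they remain disjoint.

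\emph{Step 3: The limit.} The centers follow the collisionless dynamics, and $|\Xi|+|\dot\Xi|=O(\eps^k)$. Hence $f^\eps$ converges to the collisionless solution, whose flow is
\[
X(t,y)=y+t\bar v_0+\vartheta(t)(u_0(y)-\bar v_0),\qquad\bar v_0=\int\rho_0u_0 .
\]
The map $X(t,\cdot)$ has degree one on $\T^d$. If its Jacobian is negative somewhere, then by Sard's theorem an open set of regular values has more than one preimage. Two preimages with the same velocity have the same value of $u_0$, and hence coincide. Since $\rho_0>0$, the limit is not mono-kinetic at time $t$. The same argument applies at all nearby times. \qed

\end{document}
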